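# Half-Quantum Vortex Molecules without a Roton

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that half-quantum vortices (HQVs) bind into molecules in the quasi-two-dimensional mean-field theory of a binary condensate with one dipolar component. Such binding has been seen numerically for strong dipolar interactions and ascribed to a spin-wave roton. We show that it occurs for arbitrarily weak dipolar interactions once the density is high enough, throughout a parameter region where the spectrum has no roton. We obtain the adiabatic HQV potential in closed form, together with the bond length and binding energy. We also prove that the exact rotating ground state with one vortex of each component per unit cell is a lattice of these molecules.

---

The forces between quantized vortices decide how a rotating superfluid orders. In a binary Bose–Einstein condensate, the phase can wind in one component alone. The resulting half-quantum vortices (HQVs), labeled $(1,0)$ and $(0,1)$, interact only through the densities. With contact interactions, their potential at large separation $R$ is proportional to $\ln R/R^2$, and it is repulsive when the components repel [1]. Later work treated shorter distances [2] and quantum liquids [3]. The repulsion staggers the two vortex lattices of a rotating mixture [4], although a coherent coupling can overcome it [5].

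Dipole–dipole interactions (DDIs) add a second force, because an empty vortex core acts as an antidipole [6]. For a mixture with one dipolar component, Shirley, Anderson, Clark and Wilson [7] found numerically that strong DDIs produce a minimum in the HQV potential and a phase of HQV molecules. They ascribed both to density ripples produced by a spin-wave roton. Further vortex patterns [8] and roton-mediated soliton pairs [9] have since been reported. To our knowledge, there is no proof that dipolar HQV molecules exist and no formula for their size or energy.

In this Letter, we supply both, and show that neither strong DDIs nor a roton is required. The empty core of the vortex in the dipolar component attracts the dipolar atoms that fill the core of the other vortex. At high density this attraction beats the contact repulsion by a logarithmic factor, however weak the dipoles are. We prove this first for a rotating gas with unconstrained fields, and then calculate the adiabatic potential of an isolated pair.

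***Formalism***— We use the quasi-two-dimensional (Q2D) functional of Ref. [7]. The components have equal masses $m$, background densities $n_0$ and intraspecies couplings $\tilde g$. Only component 1 is dipolar, with coupling $\tilde g_d$ and polarization normal to the plane. Lengths are in units of the axial oscillator length $l_z$, and energies in units of $\hbar^2n_0/m$. Define

$$
\varepsilon=\frac1{\sqrt{n_0\tilde g}},\quad \Lambda=\ln\frac1\varepsilon,\quad \gamma=\frac{\tilde g_{12}}{\tilde g},\quad \beta=\frac{\tilde g_d}{\tilde g},\quad D=1-\gamma^2-\beta. \tag{1}
$$

Throughout, **$\gamma$, $\beta$ and $D$ are arbitrary fixed positive numbers, and $\varepsilon\to0$.** The positive constants $c,C$ do not depend on $\varepsilon$ or $R$.

Let $\psi_\alpha$ be the order parameters divided by $\sqrt{n_0}$, and let $\sigma_\alpha=|\psi_\alpha|^2-1$. At fixed chemical potentials, the energy above the uniform state is

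$$
E=\frac12\sum_\alpha\int|\nabla_A\psi_\alpha|^2+\frac{\langle\sigma,\mathcal G\sigma\rangle}{2\varepsilon^2},\qquad
\mathcal G=G+\beta V\mathbf e_1\mathbf e_1^T,\qquad G=\begin{pmatrix}1-\beta&\gamma\\ \gamma&1\end{pmatrix}. \tag{2}
$$

Here $\langle\cdot,\cdot\rangle$ is the $L^2$ product, and $\nabla_A=\nabla-i\mathbf A$ for a rotating component and $\nabla$ otherwise. Products of two-component fields are taken componentwise. The operator $V$ is a convolution. In terms of $F(q)=2-3\sqrt\pi\,q\,e^{q^2}\mathrm{erfc}\,q$, its Fourier transform is

$$
\hat V(k)=1+F(k/\sqrt2)=3\sqrt{\frac2\pi}\int_0^\infty\frac{s^2e^{-s^2/2}}{s^2+k^2}\,ds. \tag{3}
$$

Since $\det G=D>0$, we have $\mathcal G\ge G\ge c$.

The squared Bogoliubov frequencies are the eigenvalues of $k^4/4+k^2\mathcal G(k)/\varepsilon^2$. By Eq. (3), $k^2\hat V$ increases with $k$, so this matrix is strictly increasing. Both branches are therefore strictly increasing, and **there is no roton at any density**.

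Inverting $\mathcal G$ introduces a screened dipolar kernel $M$:

$$
\mathcal G^{-1}=G^{-1}-M\mathbf u\mathbf u^T,\qquad \mathbf u=G^{-1}\mathbf e_1=\frac1D\binom{1}{-\gamma},\qquad \frac1{\hat M}=\frac1{\beta\hat V}+\frac1D. \tag{4}
$$

Equation (3) shows that $\hat V$ is a Stieltjes function of $k^2$. A nonzero function is Stieltjes exactly when its reciprocal is a complete Bernstein function, and the latter class is closed under adding positive constants [10]. Hence $\hat M$ is also Stieltjes. Both $V(r)$ and $M(r)$ are thus positive superpositions of Bessel functions $K_0(sr)$, so they are positive, decreasing and convex.

From Eq. (3), $V\le C/r^3$, and $V=(3/2\pi)\ln(1/r)+\text{const}+o(1)$ as $r\to0$. Since $M=\beta V-(\beta/D)V*M$ and $V*M$ is continuous, there is a length $\ell$ such that

$$
0<M\le \frac C{r^3},\qquad M=\frac{3\beta}{2\pi}\ln\frac\ell r+o(1)\ \ (r\to0),\qquad |M'|\le\frac{C}{r(1+r)^3}. \tag{5}
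$$

The last bound follows from convexity, which gives $|M'(r)|\le2[M(r/2)-M(r)]/r$.

We will use three exact identities. Define

$$
H=\frac{\mathcal G}{\varepsilon^2}-\frac{\nabla^2}4,\qquad S_\alpha=\frac12|\nabla_A\psi_\alpha|^2+\frac{\sigma_\alpha(\mathcal G\sigma)_\alpha}{\varepsilon^2}.
$$

The first identity is the splitting of Lassoued and Mironescu [11]. For real $\tau$, direct expansion gives

$$
E[\psi\sqrt{1+\tau}]-E[\psi]=\langle\tau,H\sigma+S\rangle+\frac12\sum_\alpha\int|\psi_\alpha|^2\big|\nabla\sqrt{1+\tau_\alpha}\big|^2+\frac{\langle|\psi|^2\tau,\mathcal G|\psi|^2\tau\rangle}{2\varepsilon^2}. \tag{6}
$$

In particular, stationary states obey $H\sigma=-S$.

For the second, let $a$ and $b$ be stationary $(1,0)$ and $(0,1)$ states whose vortex-free components are real. Their product $ab$ has $\sigma=\sigma^a+\sigma^b+\sigma^a\sigma^b$. The cross terms in its energy are $\langle\sigma^b,S^a\rangle+\langle\sigma^a,S^b\rangle+\langle\sigma^a,H\sigma^b\rangle$ and a quartic term. Stationarity then gives

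$$
E[ab]-E[a]-E[b]=-\langle\sigma^a,H\sigma^b\rangle+\frac{\langle\sigma^a\sigma^b,\mathcal G\sigma^a\sigma^b\rangle}{2\varepsilon^2}. \tag{7}
$$

For the third, we cut a $(1,1)$ state at the background density. With $\mu_\alpha=\max(|\psi_\alpha|,1)$, set $\psi'=(\psi_1/\mu_1,\mu_2)$ and $\psi''=(\mu_1,\psi_2/\mu_2)$. These are $(1,0)$ and $(0,1)$ states, with $\sigma'=(-\sigma_1^-,\sigma_2^+)$ and $\sigma''=(\sigma_1^+,-\sigma_2^-)$, where $\sigma^\pm=\max(\pm\sigma,0)$. Writing $\mathbf j_\alpha=\mathrm{Im}(\psi_\alpha^*\nabla_A\psi_\alpha)$, we have

$$
E[\psi]=E[\psi']+E[\psi'']+\sum_\alpha\int\frac{\sigma_\alpha^+|\mathbf j_\alpha|^2}{2|\psi_\alpha|^4}+\frac\gamma{\varepsilon^2}\int(\sigma_1\sigma_2)^+-\frac\beta{\varepsilon^2}\langle\sigma_1^-,V\sigma_1^+\rangle. \tag{8}
$$

Among the last three terms, only the dipolar one can be negative.

The energy and length scales of the molecule will be

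$$
E_*=\frac{3\pi\beta\gamma}{4D^2}\,\varepsilon^2\Lambda^2,\qquad R_*=\sqrt{\frac{4D}{3\beta\Lambda}}. \tag{9}
$$

***Molecule Phase***— Consider a uniform gas rotating at frequency $\Omega$, so that $\mathbf A=\Omega\hat{\mathbf z}\times\mathbf x$. Fix any unit cell of area $\pi/\Omega$, which holds one vortex per rotating component. Constants in this section may depend on the cell.

We minimize $E$ over all fields with magnetic-periodic boundary conditions. We also minimize over the boundary twist angles, which lets the two vortex lattices slide past each other. Let $E_{11}$ be the minimum when both components rotate. Let $E_{10}$ and $E_{01}$ be the minima when one component rotates and the other is periodic. The binding energy per cell is $E_b=E_{10}+E_{01}-E_{11}$.

**Our first result** is the following. For small $\varepsilon$, in every minimizer for $E_{11}$, the winding of component $\alpha$ is concentrated within $\varepsilon^{1/3}$ of one point $\mathbf y_\alpha$ per cell. The distance $R$ between $\mathbf y_1$ and the nearest $\mathbf y_2$, and the binding energy, obey

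$$
cR_*\le R\le CR_*,\qquad E_b=E_*\,[\ln\Lambda+O(1)]. \tag{10}
$$

The vortices thus pair at a distance much smaller than the cell and much larger than their cores. The proof has four steps.

*(i) Structure of the vortices.* We use the vortex-ball construction in the form of Ref. [12], Proposition 2.1. Fix $\kappa>0$, and suppose that a rotating component has energy $O(\Lambda)$. For any $r$ between $\varepsilon^{1/3}$ and a small constant, the set $|\psi_\alpha|<1/2$ is covered by disjoint discs of total radius at most $r$. Each disc $B$, with winding number $d$, satisfies

$$
\int_B\Big(\frac12|\nabla_A\psi_\alpha|^2+\frac{\kappa\sigma_\alpha^2}{\varepsilon^2}\Big)\ge\pi|d|\Big(\ln\frac r\varepsilon-C\Big). \tag{11}
$$

We apply this on a few cells and shift the cell boundary to miss all discs. The windings in one cell then sum to 1.

A trial state with linear cores costs at most $\pi\Lambda+C$ per vortex. Compare this with Eq. (11) at fixed $r$ and small $\kappa$. Every minimizer of the three problems then has $\|\sigma\|_2\le C\varepsilon$. Its kinetic energy is $\pi\Lambda+O(1)$ in each rotating component and $O(1)$ in a nonrotating one.

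Now take $r=\varepsilon^{1/3}$, and drop the index of the rotating component. Each unit of $|d|$ costs $\frac23\pi\Lambda-C$, so exactly one disc has $d\ne0$, and its winding is 1. Call its center $\mathbf y$.

The current $\mathbf j$ is divergence-free by stationarity, and it has zero mean because the twist is optimal. Let $\mathbf v$ be the divergence-free, zero-mean flow with curl $2\pi\delta_{\mathbf y}-2\Omega$. Then $|\mathbf v|=|\mathbf x-\mathbf y|^{-1}+O(1)$.

We compare $\mathbf j$ with $\mathbf v$ by the standard Jacobian argument [13]. The current $\tilde{\mathbf j}$ of $\psi\min(2,1/|\psi|)$ satisfies

$$
\|\tilde{\mathbf j}-\mathbf j\|_1\le C\|\sigma\|_2\|\nabla_A\psi\|_2\le C\varepsilon\sqrt\Lambda.
$$

The function $\mathrm{curl}\,\tilde{\mathbf j}+2\Omega$ vanishes outside the discs, has $L^1$ norm $O(\Lambda)$, and integrates to $2\pi d$ on each disc. Transporting it to the disc centers gives $\mathrm{curl}(\mathbf j-\mathbf v)=\mathrm{div}\,\mathbf X$ with $\|\mathbf X\|_1\le C\varepsilon^{1/3}\Lambda$.

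The map $\mathbf X\mapsto\mathbf j-\mathbf v$ is a Calderón–Zygmund operator, so it is bounded from $L^1$ to weak $L^1$ [14]. Together with $\|\sigma\|_2\le C\varepsilon$, this gives

$$
|\mathbf j-\mathbf v|\le1\ \text{ and }\ |\sigma|\le\sqrt\varepsilon\quad\text{outside a set }\mathcal N\text{ of area }\le C\varepsilon^{1/3}\Lambda. \tag{12}
$$

Put $\rho=\varepsilon^{1/7}$ and $\mathbf p=\mathbf j/|\psi|$, so that $|\nabla_A\psi|^2=|\nabla|\psi||^2+|\mathbf p|^2$. In the region $|\mathbf x-\mathbf y|>\rho$, we have $\int_{\mathcal N}|\mathbf v|^2=o(1)$, and $|\mathbf p-\mathbf v|\le C$ off $\mathcal N$. The part of this region off $\mathcal N$ therefore contributes at least $2\pi\ln(1/\rho)-C$ to $\int|\mathbf p|^2$.

On the other hand, Eq. (11) with $r=\rho/3$ gives a disc carrying energy at least $\pi\ln(\rho/\varepsilon)-C$. It must meet the disc centered at $\mathbf y$, since otherwise the total energy would be too large. It therefore lies within $\rho$ of $\mathbf y$, and at most $2\pi\ln(1/\rho)+C$ of $\int|\nabla_A\psi|^2$ remains outside. Subtracting the two bounds gives

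$$
\int_{|\mathbf x-\mathbf y|>\rho}\big(|\nabla|\psi||^2+|\mathbf p-\mathbf v|^2\big)\le C. \tag{13}
$$

The interaction part of $S_\alpha$ is bounded in $L^1$. Equation (13) therefore allows the decomposition

$$
S_\alpha=m_\alpha+t_\alpha+\nu_\alpha,\qquad 0\le t_\alpha\le\frac C{|\mathbf x-\mathbf y_\alpha|^2+\Lambda^{-6}},\qquad\|\nu_\alpha\|_1\le C. \tag{14}
$$

Here $m_\alpha\ge0$ is supported within $\Lambda^{-3}$ of $\mathbf y_\alpha$ and has integral $\pi\Lambda+O(\ln\Lambda)$. For a nonrotating component, only $\nu_\alpha$ is present.

*(ii) Binding.* Let $a$ and $b$ be minimizers for $E_{10}$ and $E_{01}$, both centered at the origin. Replacing their vortex-free components by the moduli, we may take these components real. Translate $b$ by $\mathbf R$, and average Eq. (7) with a probability density $W(\mathbf R)=\Lambda W_0(\sqrt\Lambda\,\mathbf R)$. Here $W_0$ is smooth, radial and supported between radii 1 and 2.

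The averaged quartic term is at most $C\varepsilon^{-2}\|W\|_\infty\|\sigma^a\|_2^2\|\sigma^b\|_2^2=O(\varepsilon^2\Lambda)$. The other term is $-\langle S^a,W*H^{-1}S^b\rangle$. Since $H^{-1}=\varepsilon^2\mathcal G^{-1}+O(\varepsilon^4k^2)$, we may replace $H^{-1}$ by $\varepsilon^2\mathcal G^{-1}$ at a cost $O(\varepsilon^4\Lambda^4)$. Now insert Eqs. (4) and (14).

In the contact part $G^{-1}$, the $m$–$m$ term vanishes because $W=0$ near the origin. The other terms are $O(\varepsilon^2\Lambda^2)$, because $W\le C\Lambda$, $\|t\|_1\le C\ln\Lambda$, and $W*t\le C\Lambda$ on the support of $m$.

In the dipolar part, $W*M\le C\ln\Lambda$ everywhere. Within $2\Lambda^{-3}$ of the origin, it equals $(3\beta/4\pi)\ln\Lambda+O(1)$. The $m$–$m$ term is thus $-E_*[\ln\Lambda+O(1)]$, and the others are $O(\varepsilon^2\Lambda\ln^2\Lambda)$. Since $E_{11}$ cannot exceed the average,

$$
E_b\ge E_*(\ln\Lambda-C). \tag{15}
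$$

*(iii) The attraction.* Let $\psi$ be a minimizer for $E_{11}$, and put $Y=(G-\varepsilon^2\nabla^2/4)^{-1}$. The kernel $Y_{11}$ is a positive combination of Yukawa kernels of range $O(\varepsilon)$, with integral $1/D$. The kernel $-Y_{12}$ is a positive multiple of a convolution of two such Yukawa kernels, with integral $\gamma/D$. Stationarity gives

$$
\sigma_1=-\varepsilon^2Y_{11}*S_1+\varepsilon^2|Y_{12}|*S_2+\chi,\qquad\chi=-\beta Y_{11}*V*\sigma_1. \tag{16}
$$

The Fourier coefficients of $\sigma=-H^{-1}S$ are $O(\varepsilon^2\Lambda)$, and $\hat V$ is square summable. Hence $\|\chi\|_2$ and $\|\sigma_1\|_1$ are $O(\varepsilon^2\Lambda)$. By Eq. (14),

$$
\sigma_1^-\le\varepsilon^2Y_{11}*(m_1+t_1+|\nu_1|)+\varepsilon^2|Y_{12}|*|\nu_2|+|\chi|,
$$

$$
\sigma_1^+\le\varepsilon^2|Y_{12}|*(m_2+t_2+|\nu_2|)+\varepsilon^2Y_{11}*|\nu_1|+|\chi|.
$$

Insert these bounds in $\langle\sigma_1^-,V\sigma_1^+\rangle$. Convolving $V$ with the $Y$ kernels cuts off its logarithm at $\varepsilon$, so terms containing $\nu$ are $O(\varepsilon^4\Lambda^2)$. The same bound holds for terms containing $\chi$, since $V\in L^2$, and for terms containing $t$, since $V*t\le C\ln^2\Lambda$. The remaining $m_1$–$m_2$ term has a kernel at most $(3\gamma/2\pi D^2)\ln[1/(\varepsilon+r)]+C$. Therefore

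$$
\frac\beta{\varepsilon^2}\langle\sigma_1^-,V\sigma_1^+\rangle\le
\begin{cases}E_*[2\ln(1/R)+C],&R\ge4\Lambda^{-3},\\ C\varepsilon^2\Lambda^3,&\text{any }R.\end{cases} \tag{17}
$$

By Eq. (8), $E_b$ is at most the left side of Eq. (17). Comparison with Eq. (15) gives $R\le C\Lambda^{-1/2}$.

*(iv) The repulsion.* Consider disjoint annuli $r<|\mathbf x-\mathbf y_2|<8r$ that stay at distance at least $\max(\rho,r/2)$ from both vortices. Call an annulus good if two quantities each have integral at most $\Lambda^{-1/2}$ over it. The first is the integrand of Eq. (13), summed over components. The second is $\varepsilon^{-2}(|\sigma|^2+|\mathcal G\sigma|^2+|\mathcal G\sigma''|^2)$. Both have bounded total integrals, so at most $C\sqrt\Lambda$ annuli are not good.

On a good annulus, $S_\alpha-|\mathbf v_\alpha|^2/2$ is $o(1)$ in $L^1$. Below we use only $\varepsilon^{1/8}\le r\le\varepsilon^{1/16}$. For these radii the Yukawa tails are negligible, and $\chi$ has $L^1$ norm $O(r\varepsilon^2\Lambda)$ on the annulus. On the middle part $2r<|\mathbf x-\mathbf y_2|<4r$, Eq. (16) then gives

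$$
\Big\|\sigma_1+\frac{\varepsilon^2}{2D}\big(|\mathbf v_1|^2-\gamma|\mathbf v_2|^2\big)\Big\|_1=o(\varepsilon^2). \tag{18}
$$

Suppose first that $R\le\varepsilon^{1/14}$. Choose a good annulus with $\varepsilon^{1/15}\le r\le\varepsilon^{1/16}$. There $|\mathbf v_1|/|\mathbf v_2|\to1$, and $\gamma<1$ because $D>0$. Hence $\int\sigma_1^+=o(\varepsilon^2)$ on the middle part.

We can now lower the energy of $\psi''$. Apply Eq. (6) to it with $\tau=\lambda\zeta\mathbf u$, where $\zeta\ge0$ is a fixed smooth bump rescaled to the middle part. The linear term is $\lambda$ times

$$
\frac1{\varepsilon^2}\int\zeta\sigma_1^++\frac\beta{D\varepsilon^2}\langle\zeta,V\sigma_1^+\rangle-\frac14\int(\nabla^2\zeta)\,\mathbf u\cdot\sigma''+\frac1D\int\zeta(S_1''-\gamma S_2'').
$$

The first three terms are $o(1)$, $O(r\Lambda)$ and $O(\varepsilon/r)$, respectively. Because the annulus is good, $\int\zeta S_1''=o(1)$ and $\int\zeta S_2''\ge\frac12\int\zeta|\mathbf v_2|^2-o(1)$. The linear term is thus at most $-c\lambda$.

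The other terms of Eq. (6) are at most $C\lambda^2r^2/\varepsilon^2$. Taking $\lambda$ to be a small multiple of $\varepsilon^2/r^2$ gives $E[\psi'']\ge E_{01}+c\varepsilon^{15/8}$. Equations (8) and (17) then imply $E_b<0$, contradicting Eq. (15).

Hence $R>\varepsilon^{1/14}$. There are at least $c\Lambda$ good annuli with $\varepsilon^{1/8}\le r\le\varepsilon^{1/9}$, and on them $|\mathbf v_1|\ll|\mathbf v_2|$. By Eq. (18), $\sigma_1\ge c\varepsilon^2/r^2$ on at least half of each middle part. By Eq. (12), $|\mathbf j_1|\ge1/(2R)$ and $|\psi_1|\to1$ there, apart from an area $o(r^2)$. Summing over the annuli,

$$
\int\frac{\sigma_1^+|\mathbf j_1|^2}{2|\psi_1|^4}\ge\frac{c\,\varepsilon^2\Lambda}{R^2}. \tag{19}
$$

The second bound in Eq. (17) now excludes $R<4\Lambda^{-3}$. With $z=1/(\Lambda R^2)$, Eqs. (8), (15), (17) and (19) give

$$
\ln\Lambda-C\le E_b/E_*\le\ln\Lambda+\ln z-cz+C.
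$$

Thus $z$ is bounded away from both zero and infinity, which proves Eq. (10).

***HQV Interactions***— To find the bond length itself, we turn to an isolated pair in the nonrotating plane. A single pinned point does not constrain a continuum field in two dimensions. As in Ref. [3], we instead fix the phase of $\psi_\alpha$ to the polar angle about $\mathbf x_\alpha$ and minimize over both densities. A vortex-free component is taken real.

Let $r_\alpha=|\mathbf x-\mathbf x_\alpha|$. For each vortex, we subtract the divergent flow energy $\int_{r_\alpha>\varepsilon}1/(2r_\alpha^2)$ under the integral. The adiabatic potential is $U(R)=E_{(1,1)}(R)-E_{(1,0)}-E_{(0,1)}$, with $R=|\mathbf x_1-\mathbf x_2|$.

Put $h(r)=\varepsilon^2/(\varepsilon^2+r^2)$. **Our second result** is that, uniformly in $R\ge0$,

$$
U(R)=\frac{\pi\gamma\varepsilon^2}2\int_0^\infty\frac{J_0(kR)\,K_0(k\varepsilon)^2}{D+\beta\hat V(k)}\,k\,dk+O\big(h(R)+(M*h)(R)+\varepsilon^3\big). \tag{20}
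$$

Moreover, the infimum over all separations, including coincident cores, is

$$
\inf_RU=-E_*\Big[\ln\frac{\ell^2}{R_*^2}-1+o(1)\Big]. \tag{21}
$$

Any separation that comes within $o(E_*)$ of this infimum satisfies $R/R_*\to1$.

We start from the contact energy $E^0$, obtained by replacing $\mathcal G$ with $G$. Alama and Gao [15] proved that it has a unique radial $(1,0)$ solution $a$. Its first component vanishes linearly at the center, and the moduli are otherwise positive. At large $r$ they equal $1-\varepsilon^2(G^{-1}\mathbf e_1)_\alpha/(4r^2)+O(\varepsilon^4/r^4)$, with derivatives $O(\varepsilon^2/r^3)$. With $h_\alpha=h(r_\alpha)$, this gives

$$
\sigma^a=-\tfrac12h_1G^{-1}\mathbf e_1+O(h_1^2),\qquad|\nabla\sigma^a|\le Ch_1^{3/2}/\varepsilon, \tag{22}
$$

along with $|\nabla\ln|a_1||\le Ch_1/r_1$ and $|\nabla\ln a_2|\le Ch_1/\varepsilon$. The $(0,1)$ solution $b$ obeys the same bounds with the indices exchanged.

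Write $\vartheta=h(R)$ and $L=1+\ln(1/\vartheta)$. At every point, $\min(h_1,h_2)\le4\vartheta$. Therefore

$$
\|h_1h_2\|_2\le C\varepsilon\vartheta,\qquad\int\big[h_1^2h_2+h_1h_2^2+(h_1h_2)^{3/2}\big]\le C\varepsilon^2\vartheta. \tag{23}
$$

Let $w$ be $a$, $b$ or $ab$. For a state $\psi$ with the same phases, put $\eta=|\psi|^2-|w|^2$. Apply Eq. (6) to $E^0$ and add the dipolar energy:

$$
E[\psi]=E^0[w]+\langle\eta,Z\rangle+\frac12\sum_\alpha\int|w_\alpha|^2\Big|\nabla\frac{|\psi_\alpha|}{|w_\alpha|}\Big|^2+Q(\eta), \tag{24}
$$

$$
Q(\eta)=\frac{\langle\eta,G\eta\rangle+\beta\langle\sigma_1^w+\eta_1,V(\sigma_1^w+\eta_1)\rangle}{2\varepsilon^2}.
$$

The residual $Z$ vanishes for $w=a$ and $w=b$. For the product it is

$$
Z_\alpha=-\nabla\ln|a_\alpha|\cdot\nabla\ln|b_\alpha|+\frac{(G\sigma^a\sigma^b)_\alpha}{\varepsilon^2},\qquad|Z_\alpha|\le\frac{Ch_1h_2}{\varepsilon^2}\Big(1+\frac\varepsilon{r_\alpha}\Big).
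$$

Completing the square, with $\tau=-\mathbf u\,M\sigma_1^w$, gives

$$
2\varepsilon^2Q(\eta)=\langle\sigma_1^w,M\sigma_1^w\rangle+\langle\eta-\tau,\mathcal G(\eta-\tau)\rangle.
$$

We have $\|\sigma^w\|_{4/3}\le C\varepsilon^{3/2}$. Equation (5) and Young's inequality then bound $\|\tau\|_2$, $\|\nabla\tau\|_2$ and $\|\tau\|_\infty$ by $C\varepsilon^{3/2}$. We claim that

$$
\inf E=E^0[w]+\frac{\langle\sigma_1^w,M\sigma_1^w\rangle}{2\varepsilon^2}+O(\vartheta+\varepsilon^3). \tag{25}
$$

For the upper bound, take $\psi=w\sqrt{1+\tau}$, so that $\eta-\tau=\sigma^w\tau$. The gradient term and the excess in $Q$ are $O(\varepsilon^3)$. Also $|\langle\eta,Z\rangle|\le\||w|^2Z\|_2\|\tau\|_2\le C\vartheta\sqrt\varepsilon$.

For the lower bound, it suffices to consider $E[\psi]\le E[w]\le C$. The subtracted flow energy outside the cores is at least $-C\|\sigma\|_2/\varepsilon$, which the interaction energy absorbs. Such states therefore obey $\int_{r_\alpha<\varepsilon}|\psi_\alpha|^2/r_\alpha^2\le C$ for each vortex.

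It follows that deleting $Z_\alpha$ on the disc $r_\alpha<\varepsilon\vartheta$ changes $\langle\eta,Z\rangle$ by $O(\vartheta^2)$. The remaining function $\tilde Z$ has $\|\tilde Z\|_2\le C\vartheta\sqrt L/\varepsilon$. Drop the gradient term in Eq. (24) and minimize over $\eta$. The resulting error is at most

$$
|\langle\tau,\tilde Z\rangle|+C\varepsilon^2\|\tilde Z\|_2^2\le C\big(\vartheta\sqrt{\varepsilon L}+\vartheta^2L\big)=O(\vartheta+\varepsilon^3),
$$

which proves Eq. (25).

Now subtract the two single-vortex energies. By Eqs. (7), (22) and (23), the contact part is $\gamma(h*h)(R)/(4D\varepsilon^2)+O(\vartheta)$.

In the dipolar part, the terms containing $\sigma^a\sigma^b$ are $O(\varepsilon^{3/2}\vartheta L)=O(\vartheta+\varepsilon^3)$, since $\|h_1h_2\|_1\le C\varepsilon^2\vartheta L$. What remains is $\varepsilon^{-2}\langle\sigma_1^a,M\sigma_1^b\rangle$. Inserting Eq. (22) costs $O((M*h)(R))$, by Eq. (23). With the error term of Eq. (20), we obtain

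$$
U\simeq\frac{\gamma\varepsilon^2}{4D}\Big[P-\frac{M*P}D\Big],\qquad P(r)=\frac{h*h}{\varepsilon^4}=\frac{4\pi\,\mathrm{arsinh}(r/2\varepsilon)}{r\sqrt{r^2+4\varepsilon^2}}. \tag{26}
$$

This is Eq. (20), because $\hat h=2\pi\varepsilon^2K_0(k\varepsilon)$ and $1/D-\hat M/D^2=1/(D+\beta\hat V)$.

To locate the minimum, we split the convolutions at $|\mathbf x|=R/2$. In the inner region we replace $M(\mathbf R-\mathbf x)$ by $M(R)$, bound the error with Eq. (5), and use $\int_{|\mathbf x|<r}P=4\pi^2\,\mathrm{arsinh}^2(r/2\varepsilon)$. For $R\le1$, the outer region contributes $O(\Lambda\ln^2(2/R))$ to $M*P$. Thus, for $\varepsilon^{2/3}\le R\le1$,

$$
U=\frac{\pi\gamma\varepsilon^2}D\Big[\frac{\ln(R/\varepsilon)}{R^2}-\frac\pi D\Lambda^2M(R)\Big]+O\Big(\frac{\varepsilon^2}{R^2}+\varepsilon^2\Lambda\ln^2\frac2R\Big). \tag{27}
$$

For $R\ge1$, the outer region contributes $\hat M(0)P(R)+O(P(R)/R)$, with $\hat M(0)=3\beta D/(D+3\beta)$. Then

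$$
U=\pi\gamma\varepsilon^2\Big[\frac{\ln(R/\varepsilon)}{(D+3\beta)R^2}-\frac\pi{D^2}\ln^2\!\frac R\varepsilon\,M(R)\Big]+O\Big(\frac{\varepsilon^2}{R^2}+\frac{\varepsilon^2\ln(R/\varepsilon)}{R^3}+\varepsilon^3\Big). \tag{28}
$$

The first term is the law of Ref. [1] evaluated with the long-wavelength couplings. Here $R$ is the full separation.

It remains to exclude $R\le\varepsilon^{2/3}$. The term containing $V$ raises the pair energy, and it raises each single-vortex energy by at most $C\varepsilon^{-2}\|\sigma\|_{4/3}^2\le C\varepsilon$. For $E^0$, Eq. (8) has no negative term, and Eq. (6) applied to $a$ and $b$ gives

$$
E^0[\psi]-E^0[a]-E^0[b]\ge\frac c{\varepsilon^2}\big(\|\sigma'-\sigma^a\|_2^2+\|\sigma''-\sigma^b\|_2^2\big).
$$

At each point, either $\sigma_1'$ or $\sigma_1''$ vanishes. The right side is therefore at least $c\varepsilon^{-2}\int\min(|\sigma_1^a|,|\sigma_1^b|)^2$, which is at least $c\vartheta$ by Eq. (22). Hence $U\ge c\vartheta-C\varepsilon>0$ for $R\le\varepsilon^{2/3}$.

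Equation (27) extends this positivity up to $R=1/\Lambda$. Equations (27) and (28) also give $U\ge-CE_*$ whenever $R$ is bounded away from zero. In the remaining range, $1/\Lambda\le R\to0$, Eqs. (5) and (27) reduce to

$$
\frac{U(R)}{E_*}=[1+o(1)]\frac{R_*^2}{R^2}+2\ln\frac R\ell+o(1). \tag{29}
$$

The limiting function has a single minimum, at $R=R_*$. This proves Eq. (21) and the statement about the bond length. Equation (28) also shows that $U>0$ for $C\Lambda\le R\le\varepsilon^{-1/3}$, so a repulsive barrier surrounds the well.

***Discussion***— Equation (27) displays the mechanism. Within a distance $l_z$, the $(1,0)$ vortex expels about $\pi n_0\varepsilon^2\Lambda/D$ dipolar atoms, and the $(0,1)$ vortex collects $\gamma$ times as many. The deficit and the excess attract through the screened kernel $M$, with an energy proportional to $\Lambda^2$. The repulsion is the kinetic energy of the filling atoms in the flow of the other vortex, and it contains only one power of $\Lambda$. No density ripple enters the argument.

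The results have four limits of scope.

- They are asymptotic. The well requires $\beta\Lambda/D\gg1$, so very weak dipoles need very high densities. We have not determined a numerical threshold.
- They cover $0<\tilde g_d/\tilde g<1-\tilde g_{12}^2/\tilde g^2$, whereas the molecules displayed in Ref. [7] lie at stronger DDIs. We show that a roton is unnecessary, but we do not settle its role at those parameters.
- They concern the Q2D functional, whose rigid Gaussian axial profile is not quantitatively accurate when $n_0\tilde g\gg1$. We make no claim about a gas whose axial profile can relax.
- Equation (10) concerns states with one vortex of each component per cell. It holds for every fixed cell, but does not prove that the gas crystallizes.

***Conclusion***— We have proved that, in the Q2D theory, HQVs bind at high density for every nonzero DDI strength below $\tilde g-\tilde g_{12}^2/\tilde g$, although the spectrum there has no roton. The adiabatic potential is given by Eq. (20), the bond length is $R_*$, and the binding energy is $E_*\ln\Lambda$ to leading order. The exact periodic ground state under rotation has the same leading binding energy and a bond length of the same order. The threshold density and the extension to a fully three-dimensional gas remain open.
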